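\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\textbf{LONG-TIME BEHAVIOR OF MEAN CURVATURE MOTION WITH CONSTANT CONTACT ANGLE OVER EXTERIOR DOMAINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study graphs in $\mathbb R^3$ which move by mean curvature, meet a horizontal plane at a constant acute angle $\theta$, and have a catenoidal end. With no symmetry or smallness hypothesis, we show that a solution defined for all time either converges to the truncated catenoid, up to translation, or recedes to infinity, with contact line at distance asymptotic to $\theta t/(\sin\theta\log t)$. The catenoid is nonlinearly unstable. For nearly rotational data the only other behavior is collapse of the hole in finite time, and the catenoid is the sharp threshold between collapse and recession. This answers a question of A.~Freire.
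\end{abstract}

\vspace{.5cm}
\textbf{1. The exterior problem.}\vspace{.2cm}

Fix $\theta\in(0,\pi/2)$ and set $\beta=\cos\theta$, $\beta_0=\sin\theta$. Let $w(\cdot,t)\ge0$ be a function on $\mathbb R^2$ with positivity set $D(t)$ and compact zero set $K(t)$, the \emph{hole}. Let $\Gamma(t)=\partial D(t)$, and let $\Sigma_t$ be the graph of $w$ over $\overline{D(t)}$. This surface moves by mean curvature with contact angle $\theta$ when
$$w_t=g^{ij}(Dw)w_{ij}\ \text{ in }D(t),\qquad w=0,\quad |Dw|=\tan\theta\ \text{ on }\Gamma(t),\eqno(1.1)$$
where $g^{ij}=\delta_{ij}-w_iw_j/v^2$ and $v=\sqrt{1+|Dw|^2}$. For $\theta=\pi/3$, the surface, its mirror image and the flat piece $K(t)$ form a triple junction with $120$ degree angles.

In polar coordinates $(r,\vartheta)$, problem (1.1) has the stationary solution
$$U=\beta_0\left[\operatorname{arccosh}(r/\beta_0)-\operatorname{arccosh}(1/\beta_0)\right]\ \ (r\ge1),\qquad U=0\ \ (r\le1),$$
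a truncated catenoid. Its dilates $U_\lambda(y)=\lambda U(y/\lambda)$ are stationary too. Freire \cite{F} proved short-time existence for (1.1), and in his Section 9 asked whether $U$ is dynamically stable. We answer this as part of a description of all solutions with the same end as $U$ that exist for all time.

Call $w_0$ \emph{admissible} if $D_0=\{w_0>0\}$ is a connected smooth domain with nonempty compact complement $K_0$, $w_0$ is smooth on $\overline{D_0}$ and satisfies the boundary conditions, and $w_0-U$ is constant outside a bounded set. There may be any finite number of holes, of any shape. Let $T_{max}$ be the maximal existence time of the classical solution, and put
$$r_-(t)=\min_{\Gamma(t)}|y|\ \text{ if }0\in K(t),\quad r_-(t)=0\ \text{ otherwise},\qquad r_+(t)=\max_{K(t)}|y|.$$

The first part of the paper (sections 2 to 8) proves the following.\vspace{.2cm}

\textbf{Theorem 1.1.} If $w_0$ is admissible and $T_{max}=\infty$, exactly one of the following holds.

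(A) There is a bounded curve $y_0(t)$ in $\mathbb R^2$ such that $\Sigma_t-y_0(t)$ converges to the graph of $U$ as $t\to\infty$, smoothly up to the boundary on compact sets.

(B) The hole opens, according to the law
$$\lim_{t\to\infty}\frac{r_-(t)\log t}{t}=\lim_{t\to\infty}\frac{r_+(t)\log t}{t}=\frac{\theta}{\sin\theta}.$$

\emph{Remark 1.1.} In both cases $K(t)$ is connected for large $t$ (see section 4 for case (B)). Hence every admissible datum with two or more holes becomes singular in finite time.\vspace{.2cm}

Large holes are treated with barriers in section 5. The main difficulty is that a hole which stays bounded has no a priori regularity: as $t\to\infty$ it could develop thin slits or fingers, or very small components. Uniqueness theorems for smooth minimal surfaces do not exclude such limits. In section 6 we instead compute the area and perimeter of the hole at times when the mean curvature is small in $L^2$. They tend to $\pi$ and $2\pi$, so the isoperimetric inequality identifies the limit. The area is read off from the determinant of the stress tensor, which is weakly continuous. Sections 7 and 8 upgrade this to smooth convergence.

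The second part (sections 9 and 10) concerns stability.\vspace{.2cm}

\textbf{Theorem 1.2.} If $w_0\le\tilde w_0$ are distinct admissible data, the two solutions cannot both satisfy (A). In particular:

(i) if $w_0\ge U$ and $w_0\not\equiv U$, then $T_{max}<\infty$;

(ii) if $w_0\le U$, $w_0\not\equiv U$ and $T_{max}=\infty$, then (B) holds.\vspace{.2cm}

For $\Lambda\ge2$, let $\mathcal A(\Lambda)$ be the set of admissible data such that $K_0\subset B_\Lambda$, $w_0-U$ is constant outside $B_\Lambda$, and $|D^kw_0|\le\Lambda$ in $D_0$ for $1\le k\le5$. Let $\mathcal R(\Lambda,\epsilon)$ be the subset where also
$$B_{1/\Lambda}\subset K_0,\qquad \partial_rw_0\ge1/\Lambda\ \text{ in }D_0\cap B_\Lambda,\qquad|\partial_\vartheta w_0|\le\epsilon\,\partial_rw_0\ \text{ in }D_0.$$
Every rotational admissible datum with $\partial_rw_0>0$ lies in some $\mathcal R(\Lambda,0)$.\vspace{.2cm}

\textbf{Theorem 1.3.} Given $\Lambda\ge2$ and $0<\delta<\Lambda^{-3}/2$, there is $\epsilon>0$ such that each solution with data in $\mathcal R(\Lambda,\epsilon)$ satisfies (A), (B) or

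(C) $T_{max}<\infty$, and $K(t)\subset B_\delta$ for $t$ near $T_{max}$.

\noindent For rotational data, $y_0\equiv0$ in (A), and $K(t)$ shrinks to the origin in (C).

Moreover, let $w_0^\mu$, $0\le\mu\le1$, be distinct data in $\mathcal R(\Lambda,\epsilon)$, nondecreasing and locally uniformly continuous in $\mu$. Suppose (B) holds for $\mu=0$ and (C) for $\mu=1$. Then there is $\mu_*$ such that (B) holds for $\mu<\mu_*$, (A) for $\mu=\mu_*$, and (C) for $\mu>\mu_*$.\vspace{.2cm}

\emph{Remark 1.2.} Thus the catenoid is stable in codimension one, without symmetry. Let $f$ and $\chi\ge0$ be smooth and compactly supported in $\{r>1\}$, with $\chi$ rotational and positive on the support of $f$. Take $\mu_0$ small and $\kappa$ much smaller. By Theorems 1.2 and 1.3, exactly one of the data $U+\kappa f+\mu\chi$, $|\mu|\le\mu_0$, leads to (A).\vspace{.2cm}

That a catenoidal hole in a film separates holes which close from holes which open is a physical picture going back to Taylor and Michael \cite{TM}. Static stability with a free contact line is studied in \cite{AHV}, and uniqueness of smooth catenoidal equilibria in \cite{Schoen}, \cite{Pyo}. Related dynamical results concern orthogonal contact with a sphere \cite{WW}, the hyperbolic flow near the catenoid \cite{DKSW}, and thresholds for semilinear heat equations \cite{DM}, \cite{Pol}.

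Several of our tools are borrowed. The reflection property of section 2 is that of Chow--Gulliver \cite{CG} and Feldman--Kim \cite{FK}. Section 7 adapts Huisken's monotonicity formula \cite{H} and White's regularity argument \cite{W}; for triple edges this was done in \cite{SW}. Section 6 is a nonlinear, approximate version of the argument which combines a Rellich identity with the isoperimetric inequality in electrostatics (see \cite{MR}). It uses the classical link between minimal graphs and the equation $\det D^2u=1$ \cite{J}.\vspace{.4cm}

\textbf{2. Comparison and reflection.}\vspace{.2cm}

Write $\omega=Dw/v$ and $H=\operatorname{div}\omega$, so that $w_t=vH$. Let $N$ be the upward unit normal of $\Sigma_t$ and $h$ its second fundamental form. Let $n$ be the unit normal of $\Gamma(t)$ pointing into $D(t)$, and $\dot\Gamma_n$ the velocity of $\Gamma(t)$ in that direction. On $\Gamma(t)$ we have $\omega=\beta_0n$ and $\dot\Gamma_n=-H/\beta_0$. With $L=\partial_t-g^{ij}\partial_i\partial_j$, we have \cite[\S12 and Appendix 2]{F}
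$$L[\omega]=|h|^2\omega,\qquad L[v]\le0.\eqno(2.1)$$
We use three known results.

\emph{Local existence} \cite[Theorem 1.1]{F}. Problem (1.1) has a classical solution for a time bounded below in terms of uniform $C^4$ bounds for the initial domain and for $Dw_0$. On compact time intervals $K(t)$, $w-U$, $Dw$ and $D^2w$ are bounded; these bounds are part of our definition of a solution.

\emph{Interior estimates} \cite{EH}. If $w>0$ and $|Dw|\le\Lambda$ in a backward parabolic cylinder of radius $s$, then $|D^kw|\le C(k,\Lambda)s^{1-k}$ at its vertex, for $k\ge2$.

\emph{Boundary estimates} \cite[Chapters IV, XIII]{L}. For a uniformly parabolic quasilinear equation with a smooth, uniformly oblique boundary condition, a $C^1$ bound gives local bounds for all higher derivatives at positive times. It gives $C^{2+\alpha,1+\alpha/2}$ bounds up to the initial time if the data are smooth and satisfy the boundary condition. This applies to $\Sigma_t$ wherever it is a graph, with bounded gradient, in a horizontal direction.

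Constants may depend on $\theta$ throughout. Every admissible datum lies in some $\mathcal A(\Lambda)$, and from now on $\Lambda$ is such a number. By (2.1) and the maximum principle, $|Dw|\le\Lambda$ for all time.\vspace{.2cm}

\textbf{Lemma 2.1.} Let $G\subset\mathbb R^2$ be open. On $[t_1,t_2]$, let $w$ solve (1.1), possibly with unbounded zero set. Assume $Dw$ and $D^2w$ are bounded, $w\le C\log(2+|y|)$, and $\operatorname{dist}(y,K(t))\le Cw$ wherever $w$ is small. Let $\tilde w\ge0$ be a classical supersolution in its positivity set, with bounded zero set and with $|D\tilde w|\le\tan\theta$ on its free boundary. If $w\le\tilde w$ in $G$ at $t_1$, and on $\partial G\times[t_1,t_2]$, then $w\le\tilde w$ in $G\times[t_1,t_2]$.

If $G=\mathbb R^2$, both are solutions with connected positivity sets, and they differ at $t_1$, then $w<\tilde w$ on $\overline{D(t)}$ for $t>t_1$.\vspace{.2cm}

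\emph{Proof.} Choose a smooth $\chi\ge1/2$, constant for large $s$, with $\chi(s)=1-As$ near $s=0$. Choose a smooth $\psi\ge0$ of linear growth, with bounded first and second derivatives, vanishing on a neighborhood of the zero set of $\tilde w$. In $D(t)$ set
$$w^\eta=w-\eta(t)\big(\chi(w)+\psi\big),\qquad\eta=\epsilon e^{kt}.$$
Then $w^\eta_t-g^{ij}(Dw^\eta)w^\eta_{ij}\le(C-k/2)\eta<0$ if $k$ is large and $\epsilon$ small.

Suppose $w^\eta$ touches $\tilde w$ from below for a first time. The contact point lies in $D(t)\cap G$, and by the strict inequality $\tilde w=0$ there. At that point $w\le\eta$, so
$$|Dw^\eta|=(1+A\eta)|Dw|\ge(1+A\eta)(\tan\theta-C'\eta)>\tan\theta,$$
provided $A$ was chosen large in terms of $C'$, which depends only on $w$. This contradicts $w^\eta\le\tilde w$. Now let $\epsilon\to0$.

The strict inequality follows from the strong maximum principle at interior points. At a common boundary point the surfaces are tangent, and we apply Hopf's lemma after writing both as graphs over a vertical half-plane.\hfill$\square$\vspace{.2cm}

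In particular solutions are unique. We call $w$ \emph{$\rho$-monotone} if, for all unit vectors $e$ and all $\ell\ge\rho$,
$$w(y^*)\le w(y)\quad\text{whenever }y\cdot e\ge\ell,\qquad y^*=y-2(y\cdot e-\ell)e.$$
Lemma 2.1, applied in half-planes, shows this property is preserved. Data in $\mathcal A(\Lambda)$ are $\rho$-monotone with $\rho=\rho(\Lambda)$: we have $|y^*|\le|y|$, and $w_0(y)\ge\max_{B_\Lambda}w_0$ once $|y|$ is large.

The perpendicular bisector of two points $y,y'$ is at distance at least $(|y'|-|y|)/2$ from the origin. So a $\rho$-monotone $w$ satisfies
$$w(y)\le w(y')\ \text{ if }|y'|\ge|y|+2\rho,\qquad\text{and hence}\quad r_+\le r_-+2\rho.\eqno(2.2)$$
Letting $\ell=y\cdot e$ and differentiating gives
$$Dw\cdot e\ge0\ \text{ if }y\cdot e\ge\rho.\eqno(2.3)$$
Thus, where $|y|\ge4\rho$ and $Dw\ne0$, the angle between $Dw$ and $y$ is at most $\arcsin(1/4)<15^\circ$.\vspace{.2cm}

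\textbf{Lemma 2.2.} Data in $\mathcal R(\Lambda,\epsilon)$ are $2\epsilon$-monotone.\vspace{.2cm}

\emph{Proof.} Let $\gamma\in[0,\pi]$ be the angle between $y$ and $y^*$. Then
$$|y|-|y^*|=\frac{2\ell\,|y-y^*|}{|y|+|y^*|}\ge2\ell\sin\frac\gamma2\ge\frac{2\ell}{\pi}\gamma\ge\epsilon\gamma.$$
So $w_0$ is nondecreasing along the path from $y^*$ to $y$ which is linear in $(r,\vartheta)$.\hfill$\square$\vspace{.4cm}

\textbf{3. Height bounds and the far field.}\vspace{.2cm}

\textbf{Lemma 3.1.} There is $M=M(\Lambda)$ with $w\le U+M$ for all $t<T_{max}$. If $r_+\le R$ on $[0,T]$, then also $w\ge U-M'$ on $[0,T]$, with $M'=M'(\Lambda,R)$.\vspace{.2cm}

\emph{Proof.} By (2.2) the hole meets $\bar B_{2\rho}$, so $w\le\Lambda(|y|+2\rho)$. This gives the upper bound in $\bar B_\Lambda$, and Lemma 2.1 extends it outside. For the lower bound, $w-U$ is a bounded solution of a linear parabolic equation in $\{r>\max(R,\Lambda)\}$, bounded below on the parabolic boundary.\hfill$\square$\vspace{.2cm}

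The same linear equation, with the barrier $Ce^{Ct-|y|}$, shows that $w-U$ tends exponentially to a constant as $|y|\to\infty$, together with its derivatives, on compact time intervals. We also need a statement uniform in time.\vspace{.2cm}

\textbf{Lemma 3.2.} If $r_+\le R$ on $[0,T]$, then $|y|\,|D(w-U)|\to0$ as $|y|\to\infty$, uniformly for $t\in[0,T]$. The rate depends only on $\Lambda$ and $R$.\vspace{.2cm}

\emph{Proof.} Suppose this fails for solutions $w^j$ at points $(y_j,t_j)$, with $r_j=|y_j|\to\infty$. The rescalings $w^j(r_jy,t_j+r_j^2t)/r_j$ and $U(r_jy)/r_j$ solve the interior equation. By Lemma 3.1 and the interior estimates, they tend to zero smoothly on compact subsets of $\{y\neq0\}$, up to the initial time. So
$$f_j(y,t)=(w^j-U)(r_jy,t_j+r_j^2t)$$
solves a linear equation whose coefficients tend to those of the heat equation. The $f_j$ are uniformly bounded and have constant initial values.

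If $t_j/r_j^2\to0$, Schauder estimates give $Df_j(\cdot,0)\to0$ on the unit circle. Otherwise a subsequence converges locally in $C^1$ to a bounded caloric function on the punctured plane, which is ancient or has constant initial value. The puncture is removable, so the limit is constant. Both cases contradict the choice of $(y_j,t_j)$.\hfill$\square$\vspace{.4cm}

\textbf{4. Regularity when the hole contains a disc.}\vspace{.2cm}

\textbf{Proposition 4.1.} Let $w$ be $\rho$-monotone, and suppose $4\rho\le\delta\le r_-\le r_+\le R$ on $[t_0,T)$, with $\delta>0$. Suppose $\partial_rw\ge c_0>0$ in $D(t_0)\cap B_{4R}$ at time $t_0$; this holds for some $c_0$ whenever $t_0>0$. Then there is $z_0>0$ such that $\Sigma_t\cap\{z\le z_0\}$ is a radial graph $r=P(\vartheta,z,t)$.

The curvature is bounded on $[t_0,T)$, and all derivatives of $P$ and $Dw$ are bounded on $[t_0+\tau,T)$ for each $\tau>0$. The bounds depend only on $\Lambda,\delta,R,c_0,\tau$ and the $C^4$ bounds at $t_0$. If $T$ is finite, then $T<T_{max}$.\vspace{.2cm}

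\emph{Proof.} Fix a unit vector $e$ and let $q=\omega\cdot e$. By (2.1) and (2.3), $q\ge0$ and $L[q]\ge0$ in $D(t)\cap\{y\cdot e>\rho\}$. Since $w$ is unbounded along rays, the strong maximum principle gives the assertion about $c_0$. Put
$$\eta(y)=\frac{y\cdot e}{|y|^2}-\frac1{2|y|}-\frac1{8R},\qquad\mathcal O=\{\eta>0,\ |y|\ge\delta\}\subset B_{4R}.$$
In $\mathcal O$ we have $y\cdot e>|y|/2\ge2\rho$, and $y\cdot D\eta=-\eta-1/(8R)$, so $|D\eta|$ is bounded below. Therefore
$$g^{ij}(\eta^k)_{ij}=k\eta^{k-2}\big[(k-1)g^{ij}\eta_i\eta_j+\eta g^{ij}\eta_{ij}\big]\ge0$$
for a large fixed $k$.

In $\mathcal O$ the angle between $Dw$ and $e$ is less than $75^\circ$. So $q$ has a positive lower bound on $\Gamma(t)\cap\mathcal O$, and on $D(t_0)\cap\mathcal O$ at time $t_0$. The maximum principle gives $q\ge c'\eta^k$ in $D(t)\cap\mathcal O$. Taking $e=y/|y|$, we get $\partial_rw\ge c>0$ in $D(t)\cap B_{2R}$.

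Thus below the height $z_0=cR/2$ the surface is a radial graph, with $\delta\le P\le2R$, $|P_\vartheta|\le P$ and $0<P_z\le1/c$. The function $P$ solves a uniformly parabolic quasilinear equation, with the oblique condition
$$P_z=\cot\theta\,\sqrt{1+P_\vartheta^2/P^2}\quad\text{at }z=0.\eqno(4.1)$$
The boundary estimates apply for $z\le z_0/2$, and the interior estimates apply above that height. Local existence then continues the solution past any finite $T$.\hfill$\square$\vspace{.4cm}

\textbf{5. Large holes open.}\vspace{.2cm}

For $a>0$ define $G_a(\xi)=0$ for $\xi\le0$, and $G_a'=\tan\big(\theta(1-G_a/a)\big)$ for $\xi>0$. This is a piece of the grim reaper curve. For $\xi>0$,
$$\frac{G_a''}{1+G_a'^2}=-\frac\theta aG_a',\qquad0<a-G_a\le ae^{-\theta\xi/a}.$$
Hence $G_a(y\cdot e-\sigma-\theta t/a)$ solves (1.1) for any constant $\sigma$. Also $G_a(r-\sigma(t))$ is a supersolution if $\sigma>0$ and $\dot\sigma\le\theta/a-1/\sigma$.\vspace{.2cm}

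\textbf{Proposition 5.1.} There is $R_*=R_*(\Lambda)>2\Lambda$ such that, if $r_-(t_0)\ge R_*$ at some time $t_0$, then $T_{max}=\infty$, $r_-\ge R_*/2$ after $t_0$, and (B) holds.\vspace{.2cm}

\emph{Proof.} For large $a$ we have $w_0\ge a$ outside the disc of radius $\sigma=Ce^{a/\beta_0}$. Comparison with the planar solutions, in all directions $e$, gives
$$r_+(t)\le Ce^{a/\beta_0}+\theta t/a.\eqno(5.1)$$
The choice $a=\beta_0(\log t-2\log\log t)$ yields the upper bound in (B).

For the lower bound, set
$$S_k=2^kR_*,\quad a_k=U(3S_k)+M+1,\quad l_k=\frac{a_k\log a_k}{\theta},\quad c_k=\frac\theta{a_k}-\frac2{S_k},$$
and $t_{k+1}=t_k+(S_k+l_k)/c_k$. Take $R_*\ge8\rho(\Lambda)$ so large that $l_k\le S_k/2$ and $c_k>0$ for all $k\ge0$.

Suppose $r_-(t_k)\ge S_k$. Let $\sigma(t)=S_k-l_k+c_k(t-t_k)$, which lies in $[S_k/2,2S_k]$ for $t\in[t_k,t_{k+1}]$. Since $G_{a_k}\ge a_k-1$ on $[l_k,\infty)$, Lemma 3.1 shows that the supersolution $G_{a_k}(r-\sigma(t))$ lies above $w$ in $B_{3S_k}$ at time $t_k$, and on $\partial B_{3S_k}$ afterwards. By Lemma 2.1,
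$$r_-(t)\ge S_k-l_k+c_k(t-t_k)\quad\text{on }[t_k,t_{k+1}],$$
as long as the solution exists. In particular $r_-(t_{k+1})\ge S_{k+1}$.

By induction $r_-\ge R_*/2$ after $t_0$. Together with (5.1) and Proposition 4.1, this gives $T_{max}=\infty$. Finally $a_k\sim\beta_0\log S_k$, so $t_k\sim(\beta_0/\theta)S_k\log S_k$ and $c_kt_k\sim S_k$. Thus $r_-(t)\ge(1-o(1))c_kt$ on $[t_k,t_{k+1}]$, and there $c_k\sim\theta/(\beta_0\log t)$.\hfill$\square$\vspace{.4cm}

\textbf{6. Almost stationary graphs.}\vspace{.2cm}

In this section no regularity of the contact line is used beyond smoothness at each fixed time. A subscript $j$ denotes evaluation at time $t_j$, and we extend $\omega$ and $H$ by zero to the hole.\vspace{.2cm}

\textbf{Proposition 6.1.} Suppose $T_{max}=\infty$ and $r_+\le R$ for all time. Let $t_j\to\infty$ be such that $\int H_j^2\,dy\to0$. Then, along a subsequence, there is $y_0$ such that, with $B=B_1(y_0)$ and $V=U(\cdot-y_0)$:

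(i) $K_j\to B$ in $L^1$, and $\mathcal H^1|_{\Gamma_j}\to\mathcal H^1|_{\partial B}$ as measures;

(ii) $w_j\to V$ locally uniformly, and $Dw_j\to DV$ in $L^2_{loc}$.\vspace{.2cm}

\emph{Proof.} We may assume $w_j\to w_\infty$ locally uniformly, and smoothly in $\{r>R\}$. By Lemmas 3.1 and 3.2, $w_\infty-U$ is bounded and
$$Dw_\infty=\frac{\beta_0}{r}e_r+o(r^{-1}).\eqno(6.1)$$

\emph{Perimeter.} As distributions in the plane,
$$\operatorname{div}\omega_j=H_j+\beta_0\mathcal H^1|_{\Gamma_j}.\eqno(6.2)$$
Integrate over $B_s$, let $j\to\infty$, and then let $s\to\infty$. By (6.1), the length of $\Gamma_j$ tends to $2\pi$.

\emph{Area.} Define a bounded field of symmetric matrices on the whole plane by
$$\mathcal M_j=v_jI-\frac{Dw_j\otimes Dw_j}{v_j}\ \text{ in }D_j,\qquad\mathcal M_j=\beta I\ \text{ in }K_j.$$
In $D_j$ its eigenvalues are $1/v_j$, in the direction of $Dw_j$, and $v_j$. Its divergence there is $-H_jDw_j$. On $\Gamma_j$ we have $1/v_j=\beta$, so $\mathcal M_jn=\beta n$ from both sides. Hence, in the whole plane,
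$$\operatorname{div}\mathcal M_j=-H_jDw_j\to0\ \text{ in }L^2,\qquad\det\mathcal M_j=1-\beta_0^2\,\mathbf 1_{K_j}.$$

Pass to a weak-$*$ limit $\mathcal M$. The div-curl lemma \cite{Mu} states that the scalar product of two bounded sequences of vector fields is weakly continuous, if the divergences of the first and the curls of the second are compact in $H^{-1}_{loc}$. Applied to the first row of $\mathcal M_j$ and the rotated second row, it gives $\det\mathcal M_j\rightharpoonup\det\mathcal M$.

Since $\operatorname{div}\mathcal M=0$, the cofactor matrix of $\mathcal M$ equals $I+D\Xi$ for a Lipschitz map $\Xi:\mathbb R^2\to\mathbb R^2$. For $r>R$ this matrix is $(I+Dw_\infty\otimes Dw_\infty)/v_\infty$, so (6.1) gives
$$D\Xi=\frac{\beta_0^2}{2r^2}\big(e_r\otimes e_r-e_\vartheta\otimes e_\vartheta\big)+o(r^{-2}).$$
For $s>R$ we therefore have
$$-\beta_0^2\lim_j|K_j|=\int_{B_s}\big(\det(I+D\Xi)-1\big)=\int_{\partial B_s}\Xi\cdot e_r+\frac12\oint_{\partial B_s}\Xi\wedge d\Xi.$$
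The oscillation of $\Xi$ on $\partial B_s$ is $O(s^{-1})$, so the last integral is $O(s^{-2})$. Since $e_r=-\partial_\vartheta e_\vartheta$, the other one equals
$$s^2\int_0^{2\pi}\langle D\Xi\,e_\vartheta,e_\vartheta\rangle\,d\vartheta=-\pi\beta_0^2+o(1).$$
Letting $s\to\infty$, we find $|K_j|\to\pi$.

\emph{Identification of the limit.} A subsequence of the $K_j$ converges in $L^1$ to a set of area $\pi$ and perimeter at most $2\pi$. By the isoperimetric inequality this set is a unit disc $B=B_1(y_0)$. The perimeters converge, so the perimeter measures do too. This proves (i), and shows $w_\infty=0$ on $\bar B$.

The field $\omega_V$ associated with $V$ satisfies $\operatorname{div}\omega_V=\beta_0\mathcal H^1|_{\partial B}$. Subtract this from (6.2) and test with $w_j-V$ on $B_s$:
$$\int_{B_s}(\omega_j-\omega_V)\cdot D(w_j-V)=\int_{\partial B_s}(w_j-V)(\omega_j-\omega_V)\cdot e_r$$
$$-\int_{B_s}H_j(w_j-V)+\beta_0\int_{\Gamma_j}V+\beta_0\int_{\partial B}w_j.$$
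The last three terms tend to zero as $j\to\infty$. By Lemmas 3.1 and 3.2, the first term on the right tends to zero as $s\to\infty$, uniformly in $j$. The integrand on the left is at least $c(\Lambda)|D(w_j-V)|^2$. This proves (ii).\hfill$\square$\vspace{.4cm}

\textbf{7. A curvature estimate.}\vspace{.2cm}

For $y'\in\mathbb R^2\times\{0\}$ and $t<t'$, let
$$\Psi(x,t)=\frac1{4\pi(t'-t)}\exp\Big(-\frac{|x-y'|^2}{4(t'-t)}\Big),\qquad\Theta_{y',t'}(t)=\int_{\Sigma_t}\Psi-\beta\int_{D(t)}\Psi.$$
Then
$$\frac d{dt}\Theta_{y',t'}=-\int_{\Sigma_t}\Big(H+\frac{\langle x-y',N\rangle}{2(t'-t)}\Big)^2\Psi.\eqno(7.1)$$
Indeed, the outer conormal of $\Sigma_t$ is $-\beta n-\beta_0e_3$, and $\partial_3\Psi=0$ on $\mathbb R^2$. So Huisken's computation \cite{H} for $\int_{\Sigma_t}\Psi$ produces the extra term $\beta\int_\Gamma(n\cdot D\Psi-\dot\Gamma_n\Psi)$. This is exactly the derivative of $\beta\int_{D(t)}\Psi$.

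If $y'\in\Gamma(t')$, then $\Theta_{y',t'}(t)$ tends to $\Theta_*:=(1-\beta)/2$ as $t\uparrow t'$. The quantity $\Theta$ can be negative for other centers, so we use only centers on the contact line.\vspace{.2cm}

\textbf{Lemma 7.1.} There are $\epsilon_1>0$ and $C$, depending on $\Lambda$, with the following property. Suppose $0<\tau<t_0<T_{max}$ and
$$\Theta_{y',t'}(t_0-\tau)\le\Theta_*+\epsilon_1\quad\text{for all }t'\in[t_0-\tau/2,t_0],\ y'\in\Gamma(t').$$
Then $|h|^2\le C/\tau$ on $\Sigma_{t_0}$.\vspace{.2cm}

\emph{Proof.} Suppose not. After scaling, take counterexamples with $\tau=1$, $\epsilon_1=1/j$ and $\sup_{\Sigma_{t_0}}|h|^2\ge j$. Choose $(x_j,t_j)$ where $(t-t_0+\frac12)|h|^2$ is at least half its supremum over $t\in[t_0-\frac12,t_0]$. Shift $t_j$ to $0$ and rescale so that $|h|(x_j,0)=1$. The rescaled flows have $|h|\le2$ on time intervals $[-T_j,0]$ with $T_j\to\infty$.

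Near each of its boundary points, such a flow is a graph over a vertical half-plane of uniform size. The estimates of section 2 then bound all derivatives of curvature. So a subsequence converges smoothly, as pointed immersed surfaces, possibly with boundary.

If the intrinsic distance from $x_j$ to the boundary tends to infinity, the limit is an ancient entire graph with bounded gradient. It is flat by the interior estimates, which contradicts $|h|=1$.

Otherwise, place the origin at a boundary point $y_j'$ at bounded intrinsic distance from $x_j$. By hypothesis, $\Theta_{y_j',0}$ drops by at most $1/j$ over $[-T_j,0)$. So (7.1) shows that the limit satisfies $\langle x,N\rangle=2tH$ for $t<0$, and hence $\langle x,N\rangle=0$ at $t=0$. At that time the position vector is tangent to the surface and to its boundary. The limit is thus a connected cone, smooth at its vertex, that is, a half-plane. This again contradicts $|h|=1$.\hfill$\square$\vspace{.2cm}

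\textbf{Lemma 7.2.} For the stationary solution $U$,
$$\limsup_{\tau\to0}\ \sup_{y'}\ \Theta_{y',\tau}(0)\le\Theta_*.$$

\emph{Proof.} Take $\tau_j\to0$ and centers $y_j'$. If $\operatorname{dist}(y_j',\partial B_1)/\sqrt{\tau_j}\to\infty$, the surface integral tends to zero, and the other term is nonpositive. Otherwise, rescaling by $\sqrt{\tau_j}$ gives in the limit the value of $\Theta$ for a static half-plane, with some center in $\mathbb R^2$. By (7.1) this value increases with the scale, and it tends to $\Theta_*$ at large scales.\hfill$\square$\vspace{.4cm}

\textbf{8. Convergence to the catenoid.}\vspace{.2cm}

\emph{Proof of Theorem 1.1.} If $r_-$ ever reaches $R_*$, Proposition 5.1 gives (B). Otherwise (2.2) gives $r_+\le R$ for all time, for some $R\ge\Lambda$. Define the relative energy
$$E(t)=\int_{\mathbb R^2}\Big[(v-\beta)\mathbf 1_{D(t)}-(v_U-\beta)\mathbf 1_{\{r>1\}}\Big]dy.$$
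It is finite by the exponential decay noted in section 3. On $\Gamma$ we have $w_t=-\tan\theta\,\dot\Gamma_n$ and $v-\beta=\beta_0\tan\theta$, so the boundary terms in its derivative cancel:
$$E'(t)=-\int_{D(t)}H^2v\,dy.$$
In $\{r>R\}$, convexity gives $v-v_U\ge\omega_U\cdot D(w-U)$. As $\omega_U$ is divergence free with flux $2\pi\beta_0$, the integral of the right side is at least $-4\pi\beta_0\sup|w-U|$. By Lemma 3.1, $E$ is bounded below, and hence
$$\int_0^\infty\!\!\int H^2\,dy\,dt<\infty.\eqno(8.1)$$

We claim the curvature is bounded for large $t$. By Lemma 7.2, choose $\tau>0$ so that $\Theta\le\Theta_*+\epsilon_1/2$ for the catenoid, for all centers and all time lags up to $2\tau$. Given any $t_j\to\infty$, use (8.1) to find $s_j\in[t_j-2\tau,t_j-\tau]$ at which $\int H^2\to0$.

Apply Proposition 6.1 at the times $s_j$. Along a subsequence, $\Theta_{y',t'}(s_j)$ approaches the corresponding value for a translate of the catenoid, uniformly for $|y'|\le R$ and $\tau/2\le t'-s_j\le2\tau$. So Lemma 7.1 applies on $[s_j,t_j]$ for large $j$, and gives $|h|^2\le C/\tau$ at time $t_j$. This proves the claim. As in Lemma 7.1, all derivatives of curvature, and the speed of $\Gamma(t)$, are then bounded for large $t$.

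Now, given $t_j\to\infty$, choose $s_j$ with $t_j-s_j\to0$ and $\int H^2\to0$ at $s_j$. The components of $\Gamma(s_j)$ are closed curves with uniformly bounded curvature and derivatives of curvature. By Proposition 6.1(i), their length measure converges, along a subsequence, to that of a unit circle. So for large $j$ there is one component, and it converges smoothly with multiplicity one.

With Proposition 6.1(ii) and the curvature bounds, this shows that $\Sigma_{s_j}$ converges smoothly on compact sets to a translate of the catenoid. The same then holds for $\Sigma_{t_j}$. This is (A), with $y_0(t)$ the centroid of $K(t)$.\hfill$\square$\vspace{.4cm}

\textbf{9. Instability.}\vspace{.2cm}

For rotational radial graphs the equation is $P_t=P_{zz}/(1+P_z^2)-1/P$. The catenoid is $\bar P(z)=\beta_0\cosh(z/\beta_0+c)$, where $c>0$ is fixed by $\bar P(0)=1$. On functions of $z$, the linearization at $\bar P$ is
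$$\mathcal J\varphi=\frac{\varphi''}{1+\bar P'^2}-\frac{2\bar P'\bar P''}{(1+\bar P'^2)^2}\varphi'+\frac\varphi{\bar P^2}.$$
Dilation gives the solution $\varphi_0=\bar P-z\bar P'$ of $\mathcal J\varphi_0=0$. It has $\varphi_0(0)=1$ and $\varphi_0'=-z\bar P''$, so it has a simple positive zero. By continuous dependence for ordinary differential equations, for a small $\gamma>0$ the solution of
$$\mathcal J\varphi=\gamma,\qquad\varphi(0)=1,\qquad\varphi'(0)=\gamma$$
also has a first positive zero $Z$. Let $\kappa=\gamma/(4\max_{[0,Z]}\varphi)$, and define $T_1$ by $e^{\kappa T_1}=4$.\vspace{.2cm}

\emph{Proof of Theorem 1.2.} Suppose $w\le\tilde w$ are distinct and both satisfy (A). By Lemma 2.1, $w<\tilde w$ on $\overline{D(t)}$ for $t>0$. Ordered translates of $U$ coincide, so the two centers differ by $o(1)$. Since $H\to0$ on compact sets, the centers move by $o(1)$ over time intervals of length $T_1$.

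Let $t_1$ be large, and use polar coordinates about $y_0(t_1)$. For $t\in[t_1,t_1+T_1]$ and $z\le Z$, the two surfaces are radial graphs $P>\tilde P$, as $C^2$-close to $\bar P$ as we wish. By (4.1), the difference $f=P-\tilde P$ solves
$$f_t=\tilde{\mathcal J}f,\qquad f_z=\tilde b f_\vartheta+\tilde cf\ \text{ at }z=0.$$
Here $\tilde{\mathcal J}$ is a linear elliptic operator with $\tilde{\mathcal J}\varphi\ge\gamma/2$ on $[0,Z]$, and $|\tilde c|<\gamma$.

For $m>0$, the function $me^{\kappa(t-t_1)}\varphi$ is a strict subsolution, so it cannot first touch $f$ from below at an interior point. It vanishes at $z=Z$, where $f>0$. A first contact at $z=0$ would give $f_\vartheta=0$ and $f_z\ge\gamma f$, contradicting $f_z=\tilde cf$. Hence $\inf f/\varphi$ grows at least by the factor $4$ over $[t_1,t_1+T_1]$.

To remove the dependence on the center, let $d(z,t)$ be the distance between the two level curves at height $z$, and set $m(t)=\inf_{0\le z<Z}d(z,t)/\varphi(z)>0$. The curves are nearly circular, so $\frac12\min_\vartheta f\le d\le\min_\vartheta f$. Thus $m(t_1+T_1)\ge2m(t_1)$ for all large $t_1$. This is impossible, since $m(t)\le d(0,t)\to0$.

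For (i) and (ii), take one of the two solutions to be $U$ and use Theorem 1.1. In case (i), $K(t)\subset\bar B_1$ also excludes (B).\hfill$\square$\vspace{.4cm}

\textbf{10. Nearly rotational data and the threshold.}\vspace{.2cm}

Fix $\Lambda$ and $\delta$ as in Theorem 1.3, and assume $\epsilon\le\delta/32$. By Lemma 2.2, Proposition 4.1 applies from $t_0=0$ with uniform constants, as long as $r_-\ge\delta/4$ and $r_+$ is bounded. The next lemma says that a hole which has become small is trapped.\vspace{.2cm}

\textbf{Lemma 10.1.} There are $\epsilon,\tau>0$ such that the following holds for data in $\mathcal R(\Lambda,\epsilon)$. If $t_*$ is the first time with $r_-=\delta$, then $t_*+\tau<T_{max}$, $r_-\ge\delta/2$ on $[0,t_*+\tau]$, and
$$w(\cdot,t_*+\tau)>U_\delta\quad\text{on }\{r\ge\delta\}.$$

\emph{Proof.} By Proposition 5.1, $r_-<R_*$ before $t_*$. Proposition 4.1 bounds the speed of the boundary, which gives a uniform $\tau$ for the first two assertions, and a positive lower bound for $t_*$.

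Suppose the last assertion fails for solutions $w^j$ with $\epsilon_j\to0$. Shift each $t_*$ to $0$ and pass to a limit $w$. It is defined on $[t_-,\tau]$ with $t_-<0$, or on $(-\infty,\tau]$. It is $0$-monotone, hence rotational. Its hole has radius $s(t)\ge\delta$ for $t\le0$, with $s(0)=\delta$, and it inherits the bounds of section 3.

Consider the flux $\Phi=rw_r/v$. Since $H=\Phi_r/r$, it solves
$$\Phi_t=\frac r{v^3}\Big(\frac{v\Phi_r}r\Big)_r,$$
a parabolic equation with no term of order zero. For $t\le0$ we have $\Phi=\beta_0s(t)\ge\beta_0\delta$ on the contact line. By Lemma 3.2, $\Phi\to\beta_0$ as $r\to\infty$, uniformly in time. If $t_-$ is finite, the definition of $\mathcal R$ gives $\Phi\ge\min(\beta_0,\Lambda^{-3}/2)>\beta_0\delta$ at that time.

It follows that $\Phi\ge\beta_0\delta$ for $t\le0$. Indeed, a smaller infimum would be attained at an interior point, either by $w$ or by a limit of its time translates. The strong maximum principle would make $\Phi$ constant at that time, contradicting its boundary value.

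Now $U_\delta$ has constant flux $\beta_0\delta$ and the same hole as $w(\cdot,0)$. So $w(\cdot,0)\ge U_\delta$, and the two differ because $w-U$ is bounded. By Lemma 2.1, $w(\cdot,\tau)>U_\delta$ on $\{r\ge\delta\}$. On compact sets the same holds for $w^j$ with $j$ large. For large $r$ it holds because $w^j\ge U-M'>U_\delta$. This is a contradiction.\hfill$\square$\vspace{.2cm}

\emph{Proof of Theorem 1.3.} If $r_-$ never reaches $\delta$, then (5.1) and Proposition 4.1 give $T_{max}=\infty$, and Theorem 1.1 applies. If it does, Lemmas 10.1 and 2.1 give $K(t)\subset B_\delta$ for $t\ge t_*+\tau$. This excludes (A) and (B), so $T_{max}<\infty$ by Theorem 1.1, and (C) holds.

Rotational symmetry is preserved, by uniqueness, so $y_0\equiv0$ for rotational data. In case (C) such a solution has $\inf r_-=0$, by Proposition 4.1. Lemma 10.1 then applies for every smaller $\delta$, so $r_+\to0$.

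Consider now the family $w^\mu$. Suppose $w^\mu$ satisfies (C) and $\mu'>\mu$. If $w^{\mu'}$ existed for all time, it would eventually lie above $U_\delta$, contradicting Theorem 1.1. So $w^{\mu'}$ satisfies (C). Consequently, if $w^\mu$ satisfies (B), the solutions with smaller parameter exist for all time, and they satisfy (B) by comparison.

Both conditions are open in $\mu$. By Proposition 4.1, (5.1) and uniqueness, the solution depends continuously on $\mu$ over any compact time interval on which $r_-\ge\delta/2$. Case (B) is detected on such an interval by $r_->R_*$. By Lemma 10.1, case (C) is detected on such an interval by $r_-<\delta$.

So the parameters giving (B) and (C) form disjoint, nonempty, relatively open intervals in $[0,1]$. At least one parameter lies in neither, and it gives (A). By Theorem 1.2 there is at most one.\hfill$\square$\vspace{.4cm}

\textbf{11. Final comments.}\vspace{.2cm}

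1. The results concern classical solutions. Outside the class $\mathcal R(\Lambda,\epsilon)$, other finite-time singularities are possible, such as the collision of two holes. We have not extended the threshold theorem to weak flows passing through them. We have also not shown that the bounded curve $y_0(t)$ in (A) converges, or determined the blow-up profile in (C).\vspace{.2cm}

2. The area computation in section 6 is special to surfaces, since it uses $\det\mathcal M=1$. A substitute would be needed in higher dimensions.\vspace{.2cm}

3. The other configuration in \cite{F}, a convex lens over a bounded domain, is not treated here. In particular, this paper does not settle the conjecture of \cite{BHM} that lens-shaped self-shrinkers are rotationally symmetric.

\end{document}
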